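\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\kb}{k_{\rm B}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\X}{\boldsymbol{X}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The Gibbs factorial from the second law with arbitrarily weak interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a small classical gas operated only with pistons, walls and valves, the second law is shown to be equivalent to the term $\ln(1/N!)$ in the entropy if and only if the gas is not ideal. At interaction strength $\epsilon$, of order $\epsilon^{-2}$ rounds of valve operations are necessary and sufficient for nearly reversible mixing.
\end{abstract}

\maketitle

The Clausius equality fixes the thermodynamic entropy $S$ of a gas, in terms of the canonical entropy $S^{\rm stat}$ of labeled particles, only up to a function of the particle number \cite{Kampen,Jaynes}:
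\begin{equation}\label{Deff}
S(T,V,N)=S^{\rm stat}(T,V,N)+\kb f(N).
\end{equation}
Finding $f$ is the aspect of the Gibbs paradox that Murashita and Ueda call GP-III \cite{MU}. Three kinds of premise have been used for it:
\begin{description}
\item[{\normalfont (i)}] extensivity \cite{Pauli,Jaynes},
\item[{\normalfont (ii)}] a fluctuation theorem, with absolute irreversibility \cite{MU} or with feedback \cite{YN},
\item[{\normalfont (iii)}] a quasi-static decomposition driven by specially designed forces between the particles \cite{SHNY,Tasaki}.
\end{description}
The first is limited to macroscopic systems. The other two apply to small systems and give
\begin{equation}\label{Gibbs}
f(N)=Nf(1)-\ln N!.
\end{equation}
In this Letter, we ask whether the plain inequality $\langle W\rangle\ge\Delta F$ already implies Eq.~(\ref{Gibbs}) when the experimenter can neither observe the particles nor alter their interaction. We prove that it does for every gas except the ideal one.

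{\it A brief history.}
Gibbs divided the phase-space volume by $N!$ so that mixing two portions of one gas would produce no entropy \cite{Gibbs}. Ehrenfest and Trkal obtained the factor from dissociation equilibria \cite{ET}. Van Kampen and Jaynes stressed that quantum mechanics leaves the same ambiguity as Eq.~(\ref{Deff}) \cite{Kampen,Jaynes}, and the factor is needed even for colloids \cite{Frenkel}. Following Pauli \cite{Pauli}, Jaynes imposed extensivity and found $f(N)=Nf(1)-N\ln N$, which differs from Eq.~(\ref{Gibbs}) in small systems. One may instead give up the additivity of entropy \cite{Zhang}. Like Refs.~\cite{MU,SHNY}, we keep it for distant containers.

{\it Conventional resolutions for small systems.}
Murashita and Ueda \cite{MU} proved that Eq.~(\ref{Gibbs}) holds if and only if the removal of a wall obeys
\begin{equation}\label{FT}
\langle e^{-\beta(W-\Delta F)}\rangle=1-\lambda ,
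\end{equation}
where $\lambda$ is the probability that the time-reversed process fails to restore the initial state \cite{MFU}. This identity is postulated for the thermodynamic free energy, and the factorial enters through the counting of events in $\lambda$. Yoshida and Nakagawa \cite{YN} divide the gas by measurement and feedback.

Sasa, Hiura, Nakagawa and Yoshida \cite{SHNY} removed both ingredients. They split $N$ particles quasi-statically into $M$ and $N-M$, using an $N$-body potential defined by a minimum over permutations. Tasaki \cite{Tasaki}, adapting a process of Horowitz and Parrondo \cite{HP}, used traps and a pair repulsion whose strength tends to infinity.

Such a decomposition needs unbounded interactions. Independent, identically distributed particles are found divided as $(M,N-M)$ with probability at most
\begin{equation}\label{I0}
e^{-I_0}:=\binom NM\Big(\frac MN\Big)^{M}\Big(1-\frac MN\Big)^{N-M}<1 .
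\end{equation}
An interaction energy confined to an interval of length $\Omega\kb T$ multiplies the equilibrium odds of this event by at most $e^{\Omega}$, whatever the traps. A wall inserted into an equilibrium state then cannot split the gas reliably.

{\it Method.}
We set $\kb T=1$. The particles have positions $y_i\in\mathbb R^3$ and a fixed interaction energy $U_N(y_1,\dots,y_N)\in(-\infty,\infty]$, with $U_1=0$. Each $U_N$ is measurable, symmetric, translation invariant and bounded below. Distant groups decouple: $e^{-U_{M+M'}}-e^{-U_M}e^{-U_{M'}}\to0$ uniformly as the distance between the two groups grows. This covers every pair potential that is bounded below and vanishes at infinity, and allows hard cores and many-body forces. Null sets are ignored. The gas is ideal if $U_N=0$ for all $N$.

A vessel is a finite union of rectangular cells joined by capillaries of negligible volume. Walls are thin and act on the particle centers. For disjoint vessels $V_x$, let $\x=(x_1,\dots,x_N)$ record the vessel of each labeled particle. Given $\x$, the gas is canonical with
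\begin{equation}
Z(\x)=\int_{V_{x_1}\times\dots\times V_{x_N}}e^{-U_N}\,dy .
\end{equation}
A protocol is a finite sequence, fixed in advance, of the following steps.
\begin{description}
\item[{\normalfont Deformation.}] The vessels are moved and reshaped quasi-statically at fixed $\x$. The work is $-\ln[Z'(\x)/Z(\x)]$, where $Z'$ refers to the new vessels.
\item[{\normalfont Insertion.}] Vessels are subdivided by inserting walls or closing valves. No work is done.
\item[{\normalfont Release.}] Vessels are joined into groups by removing walls or opening valves, and the gas relaxes. No work is done.
\end{description}
We write $R$ for the number of releases.

An equilibrium state $A$ is a list of infinitely distant containers with definite particle numbers $N_k\ge1$ and configuration integrals $Z_k>0$. Dropping a kinetic term proportional to the conserved total $N$, we obtain from Eq.~(\ref{Deff})
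\begin{equation}\label{F}
F(A)=-\sum_k[\ln Z_k+f(N_k)].
\end{equation}
Let $F_{\rm G}$ be this function for $f(N)=-\ln N!$.

Consider the protocols that start in $A$, end with the containers of $B$, and produce the numbers of $B$ with probability at least $1-\delta$. Let $W_{\min}(A\to B)$ be the limit as $\delta\to0$ of the infimum of $\langle W\rangle$ over them, with $\inf\emptyset=\infty$. By the second law we mean that
\begin{equation}\label{SL}
W_{\min}(A\to B)\ge F(B)-F(A)
\end{equation}
for all $A$ and $B$ with the same total number. The limit $\delta\to0$ plays the role of the limit of infinitely strong confinement in Refs.~\cite{SHNY,Tasaki}.

The mean work can be computed without reference to $f$, by the usual bookkeeping \cite{EV}. For the distribution $p(\x)$, put $\mathcal F=\sum_{\x}p\ln(p/Z)$. A deformation changes $\mathcal F$ by the mean work, and an insertion leaves it unchanged. In a release, let $\X$ record the group of each particle, and call the set of $\x$ with a given $\X$ a block. If the walls were put back, the distribution would be
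\begin{equation}
p'(\x)=p(\X)\,Z(\x)/Z(\X).
\end{equation}
The release lowers $\mathcal F$ by the relative entropy $\sigma=D(p\|p')$. Therefore
\begin{equation}\label{Book}
\langle W\rangle=\Delta\mathcal F+\Sigma,\qquad \Sigma=\sigma_1+\dots+\sigma_R\ge0 .
\end{equation}
We call $\Sigma$ the dissipation.

The statistics of the work and of the particle numbers do not depend on the labels. We may thus take the initial $p$ to be symmetric, and it stays symmetric. In an equilibrium state we then have $\mathcal F=F_{\rm G}-\ln N!$. For fixed containers $\mathcal F$ is continuous in $p$ on the finite set where $Z>0$, so
\begin{equation}\label{Wmin}
W_{\min}(A\to B)=F_{\rm G}(B)-F_{\rm G}(A)+\Sigma_{\min},
\end{equation}
where $\Sigma_{\min}\ge0$ is defined by the same limit as $W_{\min}$.

{\it Main result.}
Let $0<M<N$. Splitting takes one container with $N$ particles to two with $M$ and $N-M$, and merging does the opposite. For these two tasks the containers are large enough to hold any number of particles up to $N$.
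\begin{description}
\item[{\normalfont (A)}] For every nonideal gas, the second law (\ref{SL}) is equivalent to Eq.~(\ref{Gibbs}). For the ideal gas, it is equivalent to the superadditivity of $f(N)+N\ln N$, which does not imply Eq.~(\ref{Gibbs}).
\item[{\normalfont (B)}] If $U_N\ne0$, then for every $\delta>0$ there is a splitting protocol that fails with probability at most $\delta$ and has $\Sigma\le\delta$. Its time reverse is a merging protocol with $\Sigma\le\delta$.
\item[{\normalfont (C)}] If $\Omega=\sup U_N-\inf U_N$ is finite, every merging protocol satisfies
\begin{equation}\label{Speed}
\sqrt\Sigma+\Omega\sqrt{R/8}\ge\sqrt{I_0}.
\end{equation}
If $U=\epsilon u$ with $u$ fixed and $u_N$ bounded and nonzero, the protocols in (B) can be chosen with $R=O(\epsilon^{-2})$ as $\epsilon\to0$. Hence, for fixed $0<\delta<I_0$, the least $R$ that allows merging with $\Sigma\le\delta$ is $\Theta(\epsilon^{-2})$.
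\end{description}

{\it Proof.}
Write $\osc\phi=\max\phi-\min\phi$. We use two standard inequalities for distributions $q$ and $q'$:
\begin{gather}
D(q\|q')\le\tfrac18\,[\osc\ln(q/q')]^2,\label{Hoef}\\
\frac{|\langle\phi\rangle_q-\langle\phi\rangle_{q'}|}{\osc\phi}\le\|q-q'\|_{\rm TV}\le\sqrt{D(q\|q')/2}.\label{Pins}
\end{gather}
The first follows from $D=\int_0^1t\Var_t[\ln(q/q')]\,dt$, with the variance taken in the distribution $\propto q^tq'^{1-t}$. The second is Pinsker's inequality. In a release, $p$ and $p'$ give equal weight to each block. When we compare them by Eq.~(\ref{Pins}), only the oscillation within blocks counts.

First, we deduce (A) for a nonideal gas from (B). Put $h(N)=f(N)+\ln N!$, so that $F=F_{\rm G}-\sum_kh(N_k)$. If $h(N)=Nh(1)$, then Eq.~(\ref{Wmin}) gives the second law. Conversely, assume the second law. If $U_N\neq0$, (B) gives $\Sigma_{\min}=0$ for both splitting and merging, and the two inequalities yield
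\begin{equation}
h(N)=h(M)+h(N-M).
\end{equation}
Sending one particle to infinity shows that $U_N=0$ implies $U_{N-1}=0$. Hence $U_N\ne0$ for all $N$ from some $N_0$ on. For any $M\ge1$ we get $h(N_0+M)=h(N_0)+h(M)$. Removing the particles one by one gives $h(N_0+M)=h(N_0)+Mh(1)$. Thus $h(M)=Mh(1)$, which is Eq.~(\ref{Gibbs}).

Next, we prove Eq.~(\ref{Speed}). Let $\rho$ be the one-particle marginal of $p$, and let
\begin{equation}
I=D(p\|\rho^{\otimes N})=\min_rD(p\|r^{\otimes N}).
\end{equation}
A deformation leaves $I$ unchanged. An insertion cannot lower it, by the data-processing inequality. For a release, let $q(x|X)$ be the volume fraction of vessel $x$ in its group $X$, and put $q(\x)=p(\X)\prod_iq(x_i|X_i)$. Within a block, $\osc\ln(p'/q)\le\Omega$. Choosing $r(x)=\rho(X)q(x|X)$ and using Eqs.~(\ref{Hoef}) and (\ref{Pins}), we find
\begin{align}
I_{\rm before}-I_{\rm after}&\le D(p\|q)\notag\\
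&=\sigma+D(p'\|q)+\sum_{\x}(p-p')\ln\frac{p'}q\notag\\
&\le\sigma+\Omega^2/8+\Omega\sqrt{\sigma/2}\notag\\
&=\big(\sqrt\sigma+\Omega/\sqrt8\big)^2 .\label{Idrop}
\end{align}
Merging starts with $I=I_0$ and ends with $I=0$. Summing over the releases and applying the triangle inequality in $\mathbb R^R$ gives Eq.~(\ref{Speed}).

For the ideal gas, Eq.~(\ref{Idrop}) gives $\Sigma\ge-\Delta I$ in any protocol, so $\langle W\rangle\ge\Delta(\mathcal F-I)$. Here $\mathcal F-I=N\sum_x\rho(x)\ln[\rho(x)/|V_x|]$. With $\tilde h(N)=f(N)+N\ln N$, this means
\begin{equation}\label{Ideal}
W_{\min}\ge\Delta F+\Delta\sum_k\tilde h(N_k).
\end{equation}
Given the initial $\x$, the particles move independently, going from container $k$ to container $l$ with some probability $t_{kl}$. The final number in $l$ has variance $\sum_kN_kt_{kl}(1-t_{kl})$, which must vanish as $\delta\to0$. Along a subsequence, every $t_{kl}$ therefore tends to $0$ or $1$. So $W_{\min}$ is finite only if the numbers of $B$ arise by pooling those of $A$. By Eq.~(\ref{Ideal}), the condition $\tilde h(M+M')\ge\tilde h(M)+\tilde h(M')$ then implies the second law. Conversely, merging two containers at equal density costs no work, and the second law for this process is exactly that condition. It holds, for example, for both $f=0$ and $f=-N\ln N$.

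Finally, we prove (B) and the upper bound in (C). The idea is to let the particles diffuse along a long chain of vessels. At each step the true interaction supplies a small bias. We reshape the vessels so that these biases add up to a strong effective repulsion along the chain.

Step 1: interlaced vessels.
A step function is a finite linear combination of indicators of cells, and a profile is a nonnegative step function. For finitely many nonzero profiles $w_x$, there are a constant $c>0$ and disjoint vessels for which every $Z(\x)$ is arbitrarily close to
\begin{equation}\label{Profile}
c^N\int e^{-U_N}\prod_iw_{x_i}(y_i)\,dy .
\end{equation}
Indeed, choose $c$ with $c\sum_xw_x\le1$ and a grid on whose cells all $w_x$ are constant. Cut each cell into thin slices, and give the fraction $cw_x$ of each slice to $V_x$. As the slices become thinner, $\prod_i1_{V_{x_i}}(y_i)$ converges to $c^N\prod_iw_{x_i}(y_i)$ against continuous functions. Being bounded, it also converges against locally integrable ones such as $e^{-U_N}$.

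Step 2: every interaction produces a correlation.
For a profile with $Z[w]:=\int e^{-U_N}\prod_iw(y_i)\,dy>0$, let $\langle\cdot\rangle_w$ be the average with this weight. We claim that, if $U_N\neq0$, there are such a $w$ and a step function $g$ with $|g|\le1$ for which the moments $C_k=\langle g(y_1)\cdots g(y_k)\rangle_w$ satisfy
\begin{equation}\label{Ck}
C_1=0,\qquad C_2\ne0 .
\end{equation}
It suffices to find $C_2\ne C_1^2$, since $g$ can then be centered and rescaled. Differentiation gives
\begin{equation}
\frac{d^2}{dt^2}Z[w+twg]^{\frac1N}\Big|_{t=0}=(N-1)Z[w]^{\frac1N}(C_2-C_1^2).
\end{equation}
Suppose that this always vanishes. Then $Z^{1/N}$ is affine and homogeneous, hence additive, on the profiles with $Z>0$. So $Z$ is unchanged when $w$ is replaced by the average of $n$ of its translates. Expand this average into $n^N$ terms and move the translates far apart. The terms are uniformly bounded, and in all but a fraction $O(1/n)$ of them the particles occupy different translates and decouple. Letting $n\to\infty$ gives $Z[w]=(\int w)^N$. Now take $w$ positive on the cells of a grid in a large cube, and compare the two sides as polynomials in its values. The mean of $e^{-U_N}$ over every product of cells is $1$. The grid is arbitrary, so $U_N=0$, a contradiction.

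For $U_N=\epsilon u_N$, take $\int w=1$ and $\int wg=0$. Then
\begin{equation}
C_2-C_1^2=-\epsilon\int u_N\,g(y_1)g(y_2)\prod_iw(y_i)\,dy+O(\epsilon^2).
\end{equation}
If this integral always vanished, $\int u_N\prod_iw(y_i)\,dy$ would be affine on normalized profiles. Averaging over distant translates would show it to be zero, giving $u_N=0$. We may therefore fix $w$ and $g$ with a nonzero integral. After centering and rescaling $g$, we have $|C_2|=\Theta(\epsilon)$. Also $C_k=O(\epsilon)$ for all $k$, because these moments are smooth in $\epsilon$ and vanish at $\epsilon=0$. Thus $\alpha:=\max_k|C_k/C_2|$ stays bounded as $\epsilon\to0$.

Step 3: amplification.
Take vessels $x=0,\dots,L$ with a valve between $x$ and $x+1$. Here $L$ is the least odd integer with
\begin{equation}\label{L}
L\ge1/(|C_2|a^3),
\end{equation}
and $a>0$ is small. In a round we open and reclose either the valves with even $x$ or those with odd $x$, possibly leaving out the middle valve. With $\xi_i=x_i/L$, define
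\begin{align}
E(\x)&=\Big(\sum_i\xi_i-M\Big)^2+\sum_i\xi_i(1-\xi_i)\notag\\
&=2\sum_{i<j}\xi_i\xi_j+(1-2M)\sum_i\xi_i+M^2 .\label{E}
\end{align}
On $[0,1]^N$ we have $0\le E\le N^2$, and $E=0$ only at the vertices with exactly $M$ coordinates equal to $1$.

Fix $\Lambda>0$. We claim that, for each round and each $\kappa\in[0,\Lambda]$, the vessels can be shaped so that within every block
\begin{equation}\label{Emul}
\osc\,[\ln Z(\x)+\kappa E(\x)]\le\gamma:=c_0a/L .
\end{equation}
The constant $c_0$, the constants in $O(\cdot)$ in this step, and the required smallness of $a$ depend only on $N$, $\Lambda$ and an upper bound on $\alpha$.

Write $x=\bar x+s$, where $s=1$ for the upper vessel of a connected pair and $s=0$ otherwise. A block is specified by the numbers $\bar\xi_i=\bar x_i/L$. Choose
\begin{gather}
w_x=w\,(1+m_xg)\,e^{-\kappa(1-2M)x/L},\\
m_x=a\bar x/L+bs,\qquad b=-2\kappa/(C_2aL).
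\end{gather}
By Eq.~(\ref{L}), $|b|\le2\Lambda a^2$, so these are profiles for small $a$. The exponential reproduces the linear term of Eq.~(\ref{E}). The remaining factor in Eq.~(\ref{Profile}) is proportional to
\begin{equation}
Y=\Big\langle\prod_i[1+m_ig(y_i)]\Big\rangle_w=1+\sum_{k\ge2}C_k\,e_k(m),
\end{equation}
where $m_i=m_{x_i}$ and the $e_k$ are the elementary symmetric polynomials. For $m=O(a)$,
\begin{equation}
\frac{\partial\ln Y}{\partial m_i}=C_2\Big[\sum_{j\ne i}m_j+O(a^2)\Big].
\end{equation}
We integrate along the segment from $m_i=a\bar\xi_i$ to $a\bar\xi_i+bs_i$, on which $m_j=a\bar\xi_j+O(a^2)$. Within a block this gives
\begin{equation}
\ln Y={\rm const}-\frac{2\kappa}L\sum_{i\ne j}s_i\bar\xi_j+O(a/L).
\end{equation}
The pair term of $\kappa E$ is ${\rm const}+(2\kappa/L)\sum_{i\ne j}s_i\bar\xi_j+O(L^{-2})$, and $1/L\le a^3$. Together with Step 1, this proves Eq.~(\ref{Emul}). Taking all $w_x=w$ instead gives a flat chain, for which $\osc\ln Z\le\gamma$ over all $\x$.

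Step 4: the protocol.
A sector is the set of $\x$ in which a given subset of the particles occupies the upper half of the chain. It is good if the subset has $M$ elements. For an integer $J$ and $0\le j\le2J$, let $\kappa_j=\Lambda\min(j,2J-j)/J$. We define reference distributions $\pi_j$ as follows. For $j\le J$, $\pi_j\propto e^{-\kappa_jE}$. For $j>J$, $\pi_j\propto e^{-\kappa_jE}$ within each sector, and each sector keeps the weight it has under $\pi_J$. With $K=\Lambda N^2$, we have
\begin{equation}\label{Ratio}
|\ln(\pi_j/\pi_{j-1})|\le K/J .
\end{equation}

By compactness, $E\ge2c_2>0$ on all sectors that are not good. Near a zero of $E$, we have $E\le c_2$ on at least a fraction $1/c_1$ of all $\x$. Both constants can be chosen to depend only on $N$. The weight under $\pi_J$ of the sectors that are not good is therefore
\begin{equation}\label{eta}
\eta\le c_1e^{-c_2\Lambda}.
\end{equation}

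To split the gas, deform the container into the flat chain with open valves, and close them. Then run stages $j=1,\dots,2J$. Stage $j$ has reference $\pi_j$ and consists of $\tau L^2$ alternating even and odd rounds. Before each round the vessels are deformed as in Step 3, with $\kappa=\kappa_j$. The middle valve stays shut for $j>J$. At the end, return to the flat chain, open all valves but the middle one, and deform the two halves into the containers. To merge, perform these operations in reverse.

We give the last release the reference $\pi_{2J}$ in splitting and $\pi_0$ in merging. In either direction the reference changes $2J$ times, and $R=2J\tau L^2+1$. In every release with reference $\pi$, we have $\osc\ln(Z/\pi)\le\gamma$ within blocks.

Let $d$ be the relative entropy of $p$ to the first reference just after the first insertion. In splitting, $p\le e^\gamma\pi_0$. In merging, $p$ is shared equally among the good sectors, so $p\le e^\gamma\pi_{2J}/(1-\eta)$. In both cases
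\begin{equation}\label{d}
d\le\gamma-\ln(1-\eta).
\end{equation}

Step 5: the gas follows the reference.
Consider first exact rounds, which resample $\x$ within its block according to $\pi$. They act on $\phi=p/\pi-1$ as the orthogonal projections $P_1,P_2$ in $L^2(\pi)$ onto the functions that are constant on blocks. We have
\begin{equation}\label{Poin}
\Var\phi\le Ne^KL^2\big(\|\phi-P_1\phi\|^2+\|\phi-P_2\phi\|^2\big),
\end{equation}
read sector by sector if the middle valve is shut.

To see this, take one particle with uniform weight on $n\le L+1$ consecutive vessels, and let $G=\sum_x[\phi(x+1)-\phi(x)]^2$. The bracket equals $G/(2n)$, while $\Var\phi\le(\osc\phi)^2/4\le LG/4$. So the constant $L^2$ suffices. For $N$ particles with uniform weight, the variance is at most the sum of the mean one-particle conditional variances \cite{ES}. Averaging over all particles moves $\phi$ at least as far as averaging over one, so $NL^2$ suffices. Each term of Eq.~(\ref{Poin}) is a squared distance to a subspace that does not depend on the weight. Passing to $\pi$, whose values differ by at most a factor $e^K$, thus costs at most that factor, as in the argument of Holley and Stroock \cite{HS}.

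Start a stage from the preceding reference. Then $|\phi|\le e^K$, and $\phi$ has mean zero, in each sector if the middle valve is shut. After the first round, one term in the bracket of Eq.~(\ref{Poin}) always vanishes. Each further round therefore multiplies $\|\phi\|^2$ by at most $1-1/(Ne^KL^2)$. We can hence choose an integer $\tau=\tau(N,\Lambda,J)$, independent of $L$, so that the stage ends within total variation $J^{-2}$ of its reference. Markov kernels contract total variation, so these errors at most add. The exact process started from the first reference ends every stage within $2/J$ of the current one.

By the chain rule and Eq.~(\ref{Hoef}), the relative entropy of the actual trajectory distribution to that of this exact process is at most $d+R\gamma^2/8$. Initially and at the end of every stage, the actual distribution thus obeys
\begin{equation}\label{zeta}
\|p-\pi\|_{\rm TV}\le\zeta:=2/J+\sqrt{d/2+R\gamma^2/16}.
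\end{equation}
In particular, splitting fails with probability at most $\eta+\zeta$.

Step 6: dissipation.
In a release with reference $\pi$, the function $\ln(p'/\pi)$ oscillates by at most $\gamma$ within each occupied block. By Eq.~(\ref{Pins}),
\begin{align}
D(p\|\pi)-D(p'\|\pi)&=\sigma+\sum_{\x}(p-p')\ln\frac{p'}\pi\notag\\
&\ge\sigma-\gamma\sqrt{\sigma/2}\ge\frac\sigma2-\frac{\gamma^2}4 .
\end{align}
A change of reference from $\pi^-$ to $\pi$ raises the relative entropy by $\langle\ln(\pi^-/\pi)\rangle_p$. By Eqs.~(\ref{Hoef}), (\ref{Ratio}) and (\ref{zeta}), this is at most $K^2/(2J^2)+2K\zeta/J$. The relative entropy starts at $d$ and ends nonnegative. Summing over the protocol, we obtain
\begin{equation}\label{Total}
\Sigma\le2d+R\gamma^2/2+2K^2/J+8K\zeta .
\end{equation}

At fixed $\Lambda$ and $J$, we have $R\gamma^2=O(a^2)$. Let $a\to0$, then $J\to\infty$, and then $\Lambda\to\infty$. Since $K\sqrt\eta\to0$ by Eq.~(\ref{eta}), both $\eta+\zeta$ and the right-hand side of Eq.~(\ref{Total}) tend to zero. This proves (B). The values of $\Lambda$, $J$, $\tau$ and $a$ needed for a given $\delta$ depend on the interaction only through a bound on $\alpha$. By Eq.~(\ref{L}) and Step 2, $R=O(C_2^{-2})=O(\epsilon^{-2})$ at weak coupling. This completes the proof of (A), (B) and (C).

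{\it Discussions.}
The premise (\ref{SL}) is an inequality for the mean work. It involves no exponential average, no probability of reversed events and no comparison with a second species. In exchange, it is imposed on more protocols than the single wall removal of Ref.~\cite{MU}, for which the second law bounds $f$ from one side only. Combined with that work, (A) shows that the fluctuation theorem (\ref{FT}) for the thermodynamic free energy follows from the second law for every nonideal gas.

Our result also says when absolute irreversibility can be avoided. For the merging protocol in (B), $\lambda$ is the failure probability of the splitting protocol, so $\lambda\le\delta$. For the ideal gas, every merging protocol has $\lambda\ge1-e^{-I_0}$ and $\Sigma\ge I_0$, and removing a wall at equal densities attains both bounds. Only for the ideal gas is a further premise needed, such as Eq.~(\ref{FT}), a switchable interaction, or a rule for the entropy of states with random particle numbers.

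The set of admissible $f$ changes discontinuously at $\epsilon=0$, much as the mixing entropy does when two species become alike. Equation~(\ref{Speed}) explains why this is hard to observe. At fixed $R$, the least dissipation tends to the ideal-gas value $I_0$ as $\epsilon\to0$. The limits $R\to\infty$ and $\epsilon\to0$ do not commute, and the crossover lies at $R\sim\epsilon^{-2}$.

The case $\Omega=0$ of Eq.~(\ref{Idrop}) is an instance of the known dissipation of correlations between independently evolving subsystems \cite{BMC,KW1}. Its extension to $\Omega>0$ and the matching construction are new here. Work extraction with fixed interactions and adjustable local fields was studied for quantum systems in Refs.~\cite{WGE,LWEG}. Kolchinsky and Wolpert \cite{KW2} showed that little control over energies is needed if the transition rates between the states of the whole system can be chosen freely. Valves do not offer that freedom, as the ideal gas shows. Accumulating a weak effect over many stages is the old principle of separation cascades.

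Our construction is one of principle. Its constants grow rapidly with $N$ and $1/\delta$, and $R$ counts complete relaxations rather than clock time. We have not treated mixtures or quantum gases.

{\it Conclusion.}
Any nonzero interaction lets pistons and valves split and merge a small classical gas with arbitrarily little dissipation. The second law therefore fixes the factor $1/N!$ for every nonideal gas. It fails to do so for the ideal gas, and the number of rounds required diverges as $\epsilon^{-2}$ when that case is approached.

\begin{thebibliography}{99}
\bibitem{Kampen} N. G. van Kampen, in {\it Essays in Theoretical Physics}, edited by W. E. Parry (Pergamon, 1984).
\bibitem{Jaynes} E. T. Jaynes, in {\it Maximum Entropy and Bayesian Methods}, edited by C. R. Smith, G. J. Erickson, and P. O. Neudorfer (Kluwer, 1992).
\bibitem{MU} Y. Murashita and M. Ueda, Phys. Rev. Lett. {\bf 118}, 060601 (2017); arXiv:1506.04468.
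\bibitem{Pauli} W. Pauli, {\it Thermodynamics and the Kinetic Theory of Gases} (MIT Press, 1973).
\bibitem{YN} A. Yoshida and N. Nakagawa, Phys. Rev. Research {\bf 4}, 023119 (2022); arXiv:2111.06110.
\bibitem{SHNY} S.-i. Sasa, K. Hiura, N. Nakagawa, and A. Yoshida, J. Stat. Phys. {\bf 189}, 31 (2022); arXiv:2205.05863.
\bibitem{Tasaki} H. Tasaki, arXiv:2206.05513.
\bibitem{Gibbs} J. W. Gibbs, {\it Elementary Principles in Statistical Mechanics} (Yale University Press, 1902).
\bibitem{ET} P. Ehrenfest and V. Trkal, Ann. Physik {\bf 65}, 609 (1921).
\bibitem{Frenkel} D. Frenkel, Mol. Phys. {\bf 112}, 2325 (2014).
\bibitem{Zhang} Z. Zhang, arXiv:2602.06505.
\bibitem{MFU} Y. Murashita, K. Funo, and M. Ueda, Phys. Rev. E {\bf 90}, 042110 (2014).
\bibitem{HP} J. M. Horowitz and J. M. R. Parrondo, New J. Phys. {\bf 13}, 123019 (2011).
\bibitem{EV} M. Esposito and C. Van den Broeck, Europhys. Lett. {\bf 95}, 40004 (2011).
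\bibitem{ES} B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981); J. M. Steele, Ann. Statist. {\bf 14}, 753 (1986).
\bibitem{HS} R. Holley and D. Stroock, J. Stat. Phys. {\bf 46}, 1159 (1987).
\bibitem{BMC} A. B. Boyd, D. Mandal, and J. P. Crutchfield, Phys. Rev. X {\bf 8}, 031036 (2018).
\bibitem{KW1} A. Kolchinsky and D. H. Wolpert, Phys. Rev. X {\bf 11}, 041024 (2021); arXiv:2008.10764.
\bibitem{WGE} H. Wilming, R. Gallego, and J. Eisert, arXiv:1411.3754.
\bibitem{LWEG} J. Lekscha, H. Wilming, J. Eisert, and R. Gallego, arXiv:1612.00029.
\bibitem{KW2} A. Kolchinsky and D. H. Wolpert, arXiv:2105.05378.
\end{thebibliography}

\end{document}
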